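\documentclass{amsart}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\bb}{\mathbf b}
\newcommand{\eps}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[Grim reapers not in general position]{Embedded Self-Translating Surfaces from Grim Reapers Not in General Position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which finite families of grim reapers can be desingularized into complete embedded singly periodic self-translating surfaces. Any number of grim reapers may meet along a line, and asymptotic planes may be shared. The only obstruction comes from grim reapers that are vertical translates of one another, and it already occurs in a family of three. If extra handles may escape to infinity, every locally finite family can be desingularized.
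\end{abstract}

\maketitle

\section{Introduction}

A surface $M\subset\R^3$ generates the solution $M+t\vec e_y$ of the mean curvature flow exactly when
\begin{equation}\label{eq:sts}
H-\vec e_y\cdot\nu=0,
\end{equation}
where $\nu$ is a unit normal and $H\nu$ is the mean curvature vector. Such self-translating surfaces (STS) arise as blow-up limits at slowly forming singularities \cite{HS}. The basic example is the cylinder in the $z$-direction over the grim reaper with center $(b,c)$,
\[
y=c-\log\cos(x-b),\qquad |x-b|<\pi/2 .
\]
We use the same name for the curve and the cylinder. The word \emph{vertical} always refers to $\vec e_y$.

Nguyen desingularized the intersection of a grim reaper and a plane \cite{N1}, and then any finite family of grim reapers in general position \cite{N2}. General position means that no three members meet along a line and no two share an asymptotic plane. Her periodic version \cite{N3} keeps both hypotheses. Other embedded STS have since been found, for example in \cite{DPN,HMW}, but to our knowledge neither hypothesis has been removed.

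The models for these constructions are the minimal surfaces of Traizet \cite{T} and Kapouleas \cite{Kap}. For minimal surfaces, Chen and Traizet \cite{CT} and Chen \cite{C} glued Karcher's saddle towers along planar graphs with vertices of higher degree. Chen also showed that parallel ends may bend into each other, and gave sufficient conditions for embeddedness. For simple arrangements of planes this bending is exponentially small. We find that for STS it is of first order in the period, and we decide exactly when it destroys embeddedness.

\subsection{Main result}

Let $\G=\{\Gamma_n\}_{n=1}^N$ be distinct grim reapers with centers $(b_n,c_n)$. Let $V$ be the set of \emph{vertices} $v=(x_v,y_v)$ where two or more of the curves meet, and put $\varrho=\min(1,\operatorname{dist}(\cdot,V))$. The components of $\bigcup\Gamma_n\setminus V$ are the \emph{arcs}. Bounded arcs are \emph{edges} and the others are \emph{rays}.

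Assign a positive integer $m_v$ to each vertex. Let $\Sigma_v$ be a saddle tower of least period $2\pi/m_v$, symmetric in the $xy$-plane, whose wings point along the arcs at $v$ (see Section~\ref{sec:towers}). At a double point this is a Scherk surface. Define
\[
E_v=\frac1{2\pi}\int_{\Sigma_v\cap\{0\le z\le2\pi\}}(\vec e_z\cdot\nu)^2 .
\]
This positive number depends only on the angles at $v$ and on $m_v$, and it is inversely proportional to $m_v$.

Now translate the curves vertically, using $r_n=e^{c_n}$ as coordinates. The positions near $r=(r_n)$ for which the curves through each vertex remain concurrent form an open subset of a linear subspace $\D\subset\R^N$. On this subset we consider the function
\[
\E=\sum_{v\in V}E_v\,e^{y_v}.
\]
Write $n\prec n'$ if $b_n=b_{n'}$ and $c_n<c_{n'}$. Call $d\in\R^N$ \emph{spreading} if it is a nonnegative combination of the vectors $\mathbf 1_{n'}-\mathbf 1_n$ with $n\prec n'$, where $\mathbf 1_n$ is the standard basis. Our condition is
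\begin{equation}\label{eq:star}
D\E_r(d)\le0\quad\text{for every spreading }d\in\D. \tag{$*$}
\end{equation}

\begin{theorem}\label{thm:main}
Let $\G$ be any finite family of distinct grim reapers, and let the $m_v$ be any positive integers. Condition \eqref{eq:star} is necessary and sufficient for the existence of surfaces $\{M_\tau\}_{\tau\in(0,\tau_0)}$ with the following properties:
\begin{enumerate}
\item $M_\tau$ is complete, properly embedded, and satisfies \eqref{eq:sts}.
\item $M_\tau$ is invariant under $z\mapsto-z$ and $z\mapsto z+2\pi\tau$.
\item For some constant $R$, the surface $M_\tau$ consists of a part within distance $2R\tau$ of $V\times\R$ and, for each arc $e$, one normal graph over $(e\cap\{\varrho\ge R\tau\})\times\R$. The graphing functions satisfy $|\nabla^ju|\le C_j\tau\varrho^{-j}$ for all $j\ge0$.
\item For each $v\in V$, the surfaces $\tau^{-1}(M_\tau-v)$ converge smoothly on compact sets, with multiplicity one, to a translate of $\Sigma_v$ as $\tau\to0$.
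\end{enumerate}
In particular, such surfaces exist whenever no member of $\G$ is a vertical translate of another.
\end{theorem}

For a family in general position, (i)--(iv) contain the five properties in \cite[Theorem 1]{N2}. We do not track how $\tau_0$ depends on the family.

If all vertices are double points, then $\D=\R^N$ and \eqref{eq:star} says that $\omega_{n'}\le\omega_n$ whenever $n\prec n'$, where
\[
\omega_n=\frac{\pd\E}{\pd r_n}=\sum_{v=\Gamma_n\cap\Gamma_l}E_v\,\frac{\sin(x_v-b_l)}{\sin(b_n-b_l)} .
\]
The answer can depend on the $m_v$. For the centers $(0,0)$, $(0,1)$, $(\pi/4,0)$, the condition fails when the two integers are equal. It holds when the integer on the upper translate is three times the other one.

The obstruction is not caused by the rate of convergence in (iii). Consider the weaker property used in \cite{N2}:
\begin{enumerate}
\item[(iii$'$)] For each small $\delta>0$ and all small $\tau$, the surface $M_\tau$ consists of a part within distance $2\delta$ of $V\times\R$ and one normal graph over $(e\cap\{\varrho\ge\delta\})\times\R$ for each arc $e$. The graphing functions tend to $0$ uniformly in every $C^j$ norm.
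\end{enumerate}

\begin{theorem}\label{thm:no}
Let $\G$ consist of the grim reapers with centers $(0,-1)$, $(0,0)$ and $(\pi/4,0)$. There is no sequence of properly embedded STS $M_\tau$ of period $2\pi\tau\to0$ in $z$ that satisfies \textup{(iii$'$)} and for which, at both vertices, $\tau^{-1}(M_\tau-p_v(\tau))$ converges smoothly on compact sets to a Scherk surface for some points $p_v(\tau)\to v$.
\end{theorem}

So the theorem of \cite{N2} is false if general position is simply deleted. No hypothesis is needed if convergence is required only on compact sets.

\begin{theorem}\label{thm:local}
Let $\G$ be any locally finite family of distinct grim reapers, and let the $m_v$ be any positive integers. For small $\tau$ there are surfaces $M_\tau$ satisfying \textup{(i)} and \textup{(ii)} that converge to $\bigcup\Gamma_n$ smoothly, with multiplicity one, on compact subsets of $\R^3\setminus(V\times\R)$. Moreover, for each $v\in V$ there are points $p_v(\tau)\to v$ such that $\tau^{-1}(M_\tau-p_v(\tau))$ converges smoothly on compact sets to $\Sigma_v$.
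\end{theorem}

\subsection{Sketch of the proof}

As in \cite{Kap,N2}, we put a small tower at each vertex, bend its wings onto grim reapers, and use the directions and positions of the wings to cancel the cokernel of the Jacobi operator. The left-to-right construction of a flexible configuration in \cite{N2} needs double points. Instead, we pin each ray at a distant point and move all vertices at once.

We first solve the equation on each tower with its own period $2\pi/m_v$. The towers interact only through exponentially small terms, but these terms have period $2\pi$. For six or more wings, the Jacobi operator may have extra kernel on this cover. Wiygul \cite{W} studies this question for the most symmetric towers. We show that a determinant detecting the extra kernel is analytic in the pins and does not vanish identically. Moving the pins by $O(\tau^2)$ then gives a polynomial bound on the inverse, which suffices.

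Embeddedness is decided by a flux identity. At double points it shows that the desingularization changes the width of $\Gamma_n$ by $\tau\omega_n+o(\tau)$. An upper translate lies inside a lower one, so it cannot become the wider of the two. This gives \eqref{eq:star}. The cases of equality are settled using the convexity of $\E$.

\subsection{Outline of the article}

Section~\ref{sec:conf} treats the configuration of curves and Section~\ref{sec:towers} the towers. Sections~\ref{sec:init}--\ref{sec:fpt} construct immersed STS. Section~\ref{sec:emb} studies embeddedness and proves the three theorems.

\subsection{Notations}
\begin{itemize}
\item $\ip{\cdot}{\cdot}$ is the real inner product on $\C$ or $\R^N$, and $\nu_z=\vec e_z\cdot\nu$.
\item A \emph{half-edge} $h\in v$ is an end of an arc $e=e(h)$ at the vertex $v$. We put $\sgn h=1$ if the arc leaves $v$ to the right and $\sgn h=-1$ otherwise.
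\item $\psi$ is a smooth function with $\psi=0$ on $(-\infty,0]$ and $\psi(t)+\psi(1-t)=1$.
\item $\alpha\in(0,1)$ is fixed. The positive constants $C$, $c$ and those in $O(\cdot)$ do not depend on $\tau$.
\end{itemize}

\section{Grim Reapers and Initial Configuration}\label{sec:conf}

\subsection{Grim reapers}

Grim reapers are geodesics of the metric $e^{2y}(dx^2+dy^2)$, which is flat. Indeed, $w=e^{y+ix}$ identifies the $xy$-plane with the universal cover of $\C\setminus\{0\}$, and maps the grim reaper with center $(b,c)$ onto the line
\[
\ip{w}{e^{ib}}=e^c .
\]
We use $\lambda=\ip{w}{ie^{ib}}$ as a coordinate on this line. A unit vector $\eta$ at $(x,y)$ has direction $e^{ix}(\eta_y+i\eta_x)$ in the $w$-plane. The tangent of the grim reaper that points to the right has direction $ie^{ib}$. Two members of $\G$ meet if and only if $0<|b_n-b_l|<\pi$, and then they meet once, transversally.

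The space $\D$ consists of those $d\in\R^N$ for which, at every vertex $v$, the system
\[
\ip{W_v}{e^{ib_n}}=d_n\qquad(\Gamma_n\ni v)
\]
has a solution $W_v=W_v(d)$. The solution is unique and linear in $d$, and $W_v(r)=w(v)$. Vertical translations do not change the angles at a vertex. Hence $\E=\sum E_v|W_v|$ with constant $E_v$, and
\begin{equation}\label{eq:DE}
\begin{aligned}
D\E_r(d)&=\sum_vE_v\ip{W_v(d)}{e^{ix_v}},\\
D^2\E_r(d,d)&=\sum_vE_ve^{-y_v}\ip{W_v(d)}{ie^{ix_v}}^2 .
\end{aligned}
\end{equation}

Group the curves by the components of $\bigcup_n(b_n-\pi/2,b_n+\pi/2)$. A group either consists of vertical translates of one curve, and needs no desingularization, or has connected union and at least one vertex. Condition \eqref{eq:star} passes to each group. Surfaces satisfying (iii) for one group stay within $O(\tau)$ of its slab. They become disjoint once the $j$th group from the left is translated by $jC\tau\vec e_x$ with $C$ large. \emph{For the existence proof we therefore assume that $\bigcup\Gamma_n$ is connected and $V\neq\emptyset$.}

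\subsection{The flexible configuration}

Fix $\lambda_0$ so large that $|\lambda|<\lambda_0$ at every vertex of every $\Gamma_n$. For small $a=(a_n^\pm)\in\R^{2N}$, the \emph{pins} of $\Gamma_n$ are the two points near it with
\[
w=(r_n+a_n^\pm)e^{ib_n}\pm\lambda_0ie^{ib_n}.
\]
Given points $p_v$ near the vertices, replace each edge by the grim reaper arc joining the corresponding points. Replace each ray by the grim reaper ray from $p_v$ through its pin. Let $t_h(p,a)$ be the unit tangent vector leaving $p_v$ along $h$, and put $B_v(p,a)=\sum_{h\in v}t_h(p,a)$. The configuration is \emph{balanced} if $B=0$. This is the case for $\G$ itself.

\begin{lemma}\label{lem:net}
At the configuration $\G$, the derivative $D_pB$ is invertible. Hence, for small $a$, there is a unique balanced configuration $p(a)$ near $\G$, and it is analytic in $a$. Let $\bb(a)=(b_n^\pm(a))$ list the abscissas of the centers of its right and left rays. The image of $D\bb(0)$ is
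\[
\mathcal A=\Big\{\beta\in\R^{2N}:\ \sum_nd_n(\beta_n^+-\beta_n^-)=0\text{ for all }d\in\D\Big\}.
\]
\end{lemma}

\begin{proof}
A variation $(\dot p,\dot a)$ displaces the arcs of $\Gamma_n$ in the $w$-plane by $\phi_n(\lambda)e^{ib_n}$. Here $\phi_n$ is continuous, affine between vertices, and $\phi_n(\pm\lambda_0)=\dot a_n^\pm$. At a vertex, $\phi_n(v)=\ip{W_v}{e^{ib_n}}$, where $W_v$ is the velocity of $w(p_v)$. The abscissa $b_e$ of the center of an arc varies by $-\phi_n'$. In the $w$-plane, $B_v$ becomes $\sum_{h\in v}(\sgn h)\,ie^{ib_{e(h)}}$. So its variation vanishes if and only if
\begin{equation}\label{eq:jump}
\sum_{\Gamma_n\ni v}[\phi_n']_v\,e^{ib_n}=0,
\end{equation}
where $[\,\cdot\,]_v$ is the jump at $v$. If \eqref{eq:jump} holds at every vertex, integration by parts gives
\begin{equation}\label{eq:energy}
\sum_n\int_{-\lambda_0}^{\lambda_0}(\phi_n')^2=\sum_n\phi_n\phi_n'\Big|_{-\lambda_0}^{\lambda_0}.
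\end{equation}
When $\dot a=0$, it follows that all $\phi_n$ vanish, and so do all $W_v$. Thus $D_pB$ is invertible.

By \eqref{eq:energy}, the kernel of $D\bb(0)$ consists of the variations with every $\phi_n$ constant. It is therefore isomorphic to $\D$. Pairing \eqref{eq:jump} with $W_v(d)$ and summing over $v$ shows that the image lies in $\mathcal A$. Both spaces have dimension $2N-\dim\D$.
\end{proof}

The next lemma turns \eqref{eq:star} into strict inequalities for nearby families.

\begin{lemma}\label{lem:convex}
Assume \eqref{eq:star}. There are $d^*\in\D$ and a continuous map $\eps\mapsto\omega(\eps)\in\R^N$, defined for small $\eps\ge0$, such that
\[
D\E_{r+\eps d^*}=\ip{\omega(\eps)}{\cdot}\ \text{ on }\D,\qquad
\omega_n(\eps)-\omega_{n'}(\eps)\ge c\eps\ \text{ for }n\prec n' .
\]
\end{lemma}

\begin{proof}
The spreading vectors form a polyhedral cone. By Farkas' lemma, $D\E_r=\ip{\omega^0}{\cdot}$ on $\D$ for some $\omega^0$ with $\omega^0_n\ge\omega^0_{n'}$ whenever $n\prec n'$.

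Suppose $D^2\E_r(d,d)=0$. By \eqref{eq:DE}, each $W_v(d)$ is a real multiple of $w(v)$. So $d_n/r_n$ is the same for all curves through $v$, and $d\in\R r$ by connectedness. Choose $\bar c$ with $\sum(c_n-\bar c)r_n=0$. The functional $d\mapsto-\sum(c_n-\bar c)d_n$ vanishes on the null space of $D^2\E_r$, so it equals $D^2\E_r(d^*,\cdot)$ for some $d^*\in\D$. Taylor's formula gives the representation $\omega_n(\eps)=\omega_n^0-\eps(c_n-\bar c)+O(\eps^2)$, which has the required properties.
\end{proof}

\section{Desingularizing Surfaces}\label{sec:towers}

\subsection{Saddle towers}

Let $t_1,\dots,t_{2k}$, $k\ge2$, be distinct unit vectors in the $xy$-plane, in cyclic order and with sum zero. We use the following known facts.

\smallskip
\noindent(T1) There is a properly embedded minimal surface, the \emph{saddle tower}, that has least period $2\pi$ in $z$ and is symmetric in the $xy$-plane. Its quotient has genus zero and $2k$ ends, the \emph{wings}, asymptotic to half-planes parallel to $\vec e_z$ in the directions $t_j$ \cite{Kar}. Up to translation, it is the only properly embedded minimal surface with this period, genus and ends \cite{PT}. The quotient is parametrized conformally by $\operatorname{Re}\int\Phi$, where
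\begin{equation}\label{eq:Phi}
\Phi=\sum_j(-t_j,\,i\epsilon_j)\frac{d\zeta}{\zeta-\zeta_j},\qquad\epsilon_j=(-1)^j,
\end{equation}
and the $\zeta_j$ lie in cyclic order on a circle of the Riemann sphere (see also \cite{CT}). A term with $\zeta_j=\infty$ is omitted. The residue of $\Phi\cdot\Phi=0$ at a finite $\zeta_j$ gives
\begin{equation}\label{eq:res}
\sum_{l\ne j}\frac{t_j\cdot t_l-\epsilon_j\epsilon_l}{\zeta_j-\zeta_l}=0 .
\end{equation}

\noindent(T2) The bounded $2\pi$-periodic Jacobi fields of the tower are the functions $\vec e\cdot\nu$ with $\vec e\in\R^3$; see \cite[Theorem 4.2]{CR} and \cite[\S2.1]{PT}. For $k=2$, the same holds for the bounded $2\pi m$-periodic Jacobi fields, for every $m$ \cite[Corollary 15]{MR}.
\smallskip

Scale the tower to have least period $2\pi/m$, and let $\Sigma$ be its quotient by $z\mapsto z+2\pi$. A function on $\Sigma$ is \emph{invariant} if it has period $2\pi/m$. It is \emph{oscillating} if its $m$ translates by multiples of $2\pi/m$ have sum zero. Every function is uniquely a sum of one of each kind. We call $\Sigma$ \emph{nondegenerate} if it has no nonzero bounded oscillating Jacobi field. \emph{Even} means invariant under $z\mapsto-z$.

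Let $X$ be the position vector. Outside a compact core, the wing $h$ with direction $t_h$ is given by
\[
X(s,z)=o_h+st_h+f_h(s,z)n_h+z\vec e_z,\qquad s\ge0 .
\]
Here $o_h$ lies in the $xy$-plane, $n_h$ is the limit of $\nu$ on the wing, and $f_h$ and its derivatives are $O(e^{-s})$. We start the wings far enough out that $f_h$ is small in $C^3$. Put $s=0$ on the core, and let $\chi_h=\psi(s-1)$ on the wing $h$ and $\chi_h=0$ elsewhere. The space $C^{j,\alpha}_*$ consists of the functions whose $C^{j,\alpha}$ norms on unit balls are $O(e^{-s/2})$, with the corresponding weighted norm. Let $L_\Sigma=\Delta+|A|^2$.

\begin{lemma}\label{lem:lin}
\textup{(a)} Let $G\in C^{0,\alpha}_*$ be even and invariant, and let $\theta_h\in\R$. The system
\[
L_\Sigma\Big(u+\sum_h\chi_h(\rho_h+\theta_hs)\Big)=G,\qquad\sum_h\rho_hn_h=0
\]
has a solution, with $u\in C^{2,\alpha}_*$ even and invariant and $\rho_h\in\R$, if and only if $2\pi\sum\theta_hn_h=\int_\Sigma G\nu$. The solution is unique.

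\textup{(b)} On oscillating functions, $L_\Sigma:C^{2,\alpha}_*\to C^{0,\alpha}_*$ is Fredholm of index zero. It is invertible if and only if $\Sigma$ is nondegenerate.
\end{lemma}

\begin{proof}
Conformally, $\Sigma$ is a closed surface with punctures, where local coordinates have modulus comparable to $e^{-s}$. The Gauss map extends holomorphically. So $L_\Sigma\phi=G$ becomes a Schr\"odinger equation with smooth potential on the closed surface, with right side in $L^{5/4}$. By the Fredholm alternative and the embedding $W^{2,5/4}\subset C^0$, it has a bounded solution if and only if $G$ is orthogonal to the bounded Jacobi fields. These form a finite-dimensional space. By averaging, we may work within the symmetry class of $G$.

On a wing, a bounded solution satisfies $(\pd_s^2+\pd_z^2)\phi=O(e^{-s/2})$. By Fourier series and Schauder estimates, it differs there from a constant by an element of $C^{2,\alpha}_*$. The constant is zero if $\phi$ is oscillating. This proves (b).

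For (a), apply the same argument to $G-L_\Sigma(\sum\chi_h\theta_hs)$. By (T2), the relevant Jacobi fields are $\vec e\cdot\nu$ with $\vec e$ in the $xy$-plane. Green's formula gives $\int L_\Sigma(\chi_hs)\,\nu=2\pi n_h$, which yields the solvability condition. Adding $\vec e\cdot\nu$ to a solution adds $\vec e\cdot n_h$ to $\rho_h$. The $n_h$ span the plane, so exactly one choice of $\vec e$ gives $\sum\rho_hn_h=0$.
\end{proof}

\subsection{Some nondegenerate towers}

Placed end to end, the $t_j$ form a convex polygon. When this polygon approaches a rectangle of width one, the tower breaks into Scherk surfaces (compare \cite{PT}). We use this to find nondegenerate towers.

\begin{lemma}\label{lem:rect}
Fix $k$ and $m$. Suppose that the directions of a sequence of towers converge to $\vec e_y$ and $-\vec e_y$, once each, and to $\vec e_x$ and $-\vec e_x$, $k-1$ times each. Then all but finitely many of the towers are nondegenerate.
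\end{lemma}

\begin{proof}
Otherwise, along a subsequence, there are oscillating Jacobi fields $u$ with $\sup|u|=1$. Scale the towers to least period $2\pi$. On each one choose a point where $|u|\ge1/2$. Choose the coordinate in \eqref{eq:Phi} so that this point lies over $\zeta=0$, with $\zeta_1=\infty$ and $\min|\zeta_j|=1$.

Pass to a subsequence along which all $\zeta_j$ converge. The indices with a common limit form a cyclic interval $J$, and there are at least two such intervals. The forms $\Phi$ converge away from the limit points. The limit has the form \eqref{eq:Phi} with one term for each $J$, with coefficients $t_J=\sum_J\lim t_j$ and $\epsilon_J=\sum_J\epsilon_j\in\{0,\pm1\}$. It still satisfies $\Phi\cdot\Phi=0$, so $|t_J|=|\epsilon_J|$.

Each $t_J$ joins two distinct lattice points on the boundary of the rectangle $[0,k-1]\times[0,1]$. Hence $|t_J|=1$, each $J$ has odd length, and the $\epsilon_J$ alternate. If there are two intervals, the limit is a plane. Otherwise the $t_J$ are the unit segments around a subrectangle of size $j\times1$.

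We claim that $j=1$. After a M\"obius transformation, the punctures with $t_J=\pm\vec e_y$ are at $0$ and $\infty$. There are $j$ positive punctures with a common direction and $j$ negative ones with the opposite direction. Let $p$ and $-q$ be the punctures next to $0$. By symmetry we may assume $0<q\le p$. Apply \eqref{eq:res} at $p$. The puncture $0$ contributes $1/p$, and $-q$ contributes $-2/(p+q)\le-1/p$. All other terms are nonpositive. If $j\ge2$, the term of the next positive puncture is negative, which is impossible. So $j=1$ and $q=p$, and the limit is the Scherk surface with orthogonal wings.

In both cases the limit is a regular surface. A subsequence of the $u$ converges to a bounded oscillating Jacobi field on its $m$-fold quotient, and this field is nonzero at a point over $\zeta=0$. On a flat cylinder, bounded harmonic functions are constant. On the Scherk surface, (T2) applies. Either way we have a contradiction.
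\end{proof}

\section{Initial Surfaces}\label{sec:init}

Until Section~\ref{sec:emb}, $\Sigma_v$ denotes the quotient of the tower by $z\mapsto z+2\pi$. Its wings are indexed by the half-edges $h\in v$. The unknown is $\xi=(u,\rho,p-V)$, where
\begin{itemize}
\item $u_v\in C_*^{2,\alpha}(\Sigma_v)$ is even,
\item $\rho_h\in\R$ and $\sum_{h\in v}\rho_hn_h=0$ for each $v$,
\item $p_v\in\R^2$, and $p-V$ stands for $(p_v-v)_{v\in V}$.
\end{itemize}
These data form a Banach space $\X$. Let $\Y$ be the space of even elements of $\bigoplus_vC^{0,\alpha}_*(\Sigma_v)$. Let $\X_0$ and $\Y_0$ be the subspaces in which all functions are invariant.

Given small $\tau\ge0$, $a$ and $\xi$, the \emph{pivot} of $h\in v$ is $p_v+\tau(o_h+\rho_hn_h)$. Let $\ell_e$ be the length in $\G$ of the arc $e=e(h)$, measured up to the pin if $e$ is a ray. Let $\gamma_h:[0,\infty)\to\R^2$ be the grim reaper of constant speed that starts at the pivot of $h$ and reaches the pivot or pin at the other end of $e$ at time $\ell_e$. Then
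\[
\gamma_h'(\sigma)=\mu\big(\sech(\sigma_0+\mu\sigma),\tanh(\sigma_0+\mu\sigma)\big).
\]
The numbers $\mu$ and $\sigma_0$ and the center of $\gamma_h$ are analytic in $(\tau,a,\rho,p)$, and $|\mu|$ is close to $1$. The rescaled curve is
\[
\kappa_h(s)=o_h+\rho_hn_h+\int_0^s\gamma_h'(\tau s')\,ds',
\]
so that $p_v+\tau\kappa_h(s)=\gamma_h(\tau s)$. Let $N_h$ be its unit normal, with $N_h(0)$ close to $n_h$.

Define an immersion $Y_v$ of $\Sigma_v$ by $Y_v=X+u_v\nu$ on the core, and on the wing $h$ by
\[
Y_v=(1-\chi_h)(X+u_v\nu)+\chi_h\big(\kappa_h+U_hN_h+z\vec e_z\big),\qquad U_h=f_h+u_v .
\]
For $\tau>0$, the surface $p_v+\tau Y_v$ is an STS exactly when $H-\tau\vec e_y\cdot\nu$ vanishes on $Y_v$. Let $F_\tau(a,\xi)$ be the collection of the functions $H-\tau\vec e_y\cdot\nu$ of the immersions $Y_v$. We have $F_0(0,0)=0$.

\begin{lemma}\label{lem:F}
For small $\tau\ge0$, the maps $F_\tau$ take values in $\Y$ and extend to uniformly bounded holomorphic maps on a fixed ball about $0$ in the complexification of $\R^{2N}\times\X$. On this ball, $F_\tau-F_0=O(\tau)$. At real points where $u=O(e^{-3s/4})$ in $C^{2,\alpha}$, we have $F_\tau=F_0+\tau F'+O(\tau^2)$ with $F'\in\Y$ independent of $\tau$. The last estimate is uniform given the bound on $u$.
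\end{lemma}

\begin{proof}
On the compact region $s\le3$, the immersion is analytic in all parameters, including $\tau$. On the region $s\ge2$ of a wing, the operator is the normal graph operator $Q_h(U_h)$ over the cylinder $\kappa_h\times\R$. The curvature of $\kappa_h$ is $\tau\vec e_y\cdot N_h$. Computing in the Frenet frame shows that $Q_h(U)$ is a fixed analytic function of
\[
U,\quad\nabla U,\quad\nabla^2U,\quad\mu,\quad\tau\tanh(\sigma_0+\mu\tau s),\quad\tau\sech(\sigma_0+\mu\tau s).
\]
It vanishes when the first three arguments vanish, because the cylinder solves the equation. So it preserves the exponential weight.

For $(\sigma_0,\mu)$ in a small complex neighborhood of their initial values, $\sigma_0+\mu\sigma$ stays away from the poles of $\tanh$, uniformly in $\sigma\ge0$. The last two arguments are thus holomorphic and $O(\tau)$, together with their $s$-derivatives. This proves the first two assertions. These two arguments also agree with their linear parts in $\tau$ up to $O(\tau^2(1+s))$. The faster decay of $U_h$ absorbs the factor $1+s$, which proves the last assertion.
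\end{proof}

By Cauchy's estimates, the derivatives of $F_\tau$ are uniformly bounded on a smaller ball, and they differ from those of $F_0$ by $O(\tau)$.

\section{Linear Operator}\label{sec:lin}

\subsection{Invariant functions}

\begin{prop}\label{prop:unc}
For small $\tau\ge0$ and $a$ in a fixed complex ball about $0$, the equation $F_\tau(a,\xi)=0$ has a unique small solution $\xi(\tau,a)$ in the complexification of $\X_0$. It is holomorphic in $a$, and $\xi(\tau,a)-\xi(0,a)=O(\tau)$.

For real $a$ and $\tau=0$, we have $p=p(a)$, and $Y_v$ is a saddle tower with directions $t_h(p(a),a)$. There is a continuous map $\xi'$ such that
\begin{equation}\label{eq:exp}
\xi\big(\tau,a+\tau a_1+O(\tau^2)\big)=\xi(0,a)+\tau\xi'(a)+\tau D_a\xi(0,a)a_1+O(\tau^2),
\end{equation}
uniformly for small real $a$ and bounded $a_1$.
\end{prop}

\begin{proof}
The map $F_\tau(a,\cdot)$ sends $\X_0$ to $\Y_0$. At $(\tau,a,\xi)=0$, the normal component of the variation of $Y_v$ is
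\[
\phi_v=g_v\dot u_v+\sum_{h\in v}\chi_h(\dot\rho_h+\theta_hs)+\phi_v^0 .
\]
Here $g_v=1+O(e^{-s})$ is positive, $\theta_hn_h=D_pt_h\,\dot p$, and $\phi^0_v\in C_*^{2,\alpha}$ is linear in $(\dot\rho,\dot p)$. The towers are minimal, so the linearized equation is $L_{\Sigma_v}\phi_v=G_v$. By Lemma~\ref{lem:lin}(a), it is solvable exactly when $2\pi D_pB_v\,\dot p=\int G_v\nu$ for all $v$. This determines $\dot p$ by Lemma~\ref{lem:net}, and then $\dot\rho$ and $\dot u$ are uniquely determined. So $D_\xi F_0(0,0):\X_0\to\Y_0$ is an isomorphism. Lemma~\ref{lem:F} and the contraction principle give $\xi(\tau,a)$ and the first estimate.

For $\tau=0$ and real $a$, the surface $Y_v$ is minimal and has wings with directions $t_h(p,a)$. It is embedded because it is close to $\Sigma_v$ and the directions are distinct. The fluxes of the wings add up to zero, so $p=p(a)$, and $Y_v$ is a saddle tower by (T1).

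On a wing of this tower, the minimal surface equation gives $(\mu^{-2}\pd_s^2+\pd_z^2)U_h=O(e^{-3s/2})$. Hence $U_h=O(e^{-3s/4})$ in $C^{2,\alpha}$, uniformly in $a$. By Lemma~\ref{lem:F}, $F_\tau(a,\xi(0,a))=\tau F'+O(\tau^2)$, and therefore $\xi(\tau,a)=\xi(0,a)+\tau\xi'(a)+O(\tau^2)$. The map $\xi'$ is continuous, as a uniform limit of continuous maps. Finally, $D_a\xi(\tau,a)-D_a\xi(0,a)=O(\tau)$ by Cauchy's estimates, and \eqref{eq:exp} follows.
\end{proof}

\subsection{Oscillating functions}

\begin{prop}\label{prop:inv}
There is an integer $k_0$ with the following property. For all small $\tau>0$ and small real $\hat a$, there is a real $a$ with $|a-\hat a|\le\tau^2$ such that $D_\xi F_\tau(a,\xi(\tau,a)):\X\to\Y$ has an inverse of norm at most $C\tau^{-k_0}$.
\end{prop}

\begin{proof}
By symmetry, the operator is block diagonal. One block maps $\X_0$ to $\Y_0$ and has a uniformly bounded inverse. The others are the derivatives $T_v(\tau,a)$ with respect to $u_v$ on oscillating functions. We let $T_v$ act on all oscillating functions, even or not. It commutes with $z\mapsto-z$, so a bound on its inverse passes to the even functions.

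The operator $T_v$ is holomorphic in $a$, and $T_v(\tau,a)-T_v(0,a)=O(\tau)$. By Lemma~\ref{lem:lin}(b), $T_v(0,0)$ is Fredholm of index zero. Split the domain along its kernel and the target along its range, and let $\Theta_v(\tau,a)$ be the determinant of the finite Schur complement of $T_v(\tau,a)$. Put $\Theta_v=1$ if the kernel is trivial. Then $\Theta_v$ is bounded, holomorphic in $a$, and real for real $a$, and $\Theta_v(\tau,\cdot)\to\Theta_v(0,\cdot)$ uniformly. The operator $T_v$ is invertible exactly when $\Theta_v\ne0$, and then $\|T_v^{-1}\|\le C/|\Theta_v|$.

For real $a$, the operator $T_v(0,a)$ is multiplication by a positive function followed by the Jacobi operator of the tower $Y_v$. As in Lemma~\ref{lem:lin}, the bounded oscillating Jacobi fields of $Y_v$ lie in $C^{2,\alpha}_*$. So $\Theta_v(0,a)\ne0$ exactly when this tower is nondegenerate.

We claim that $\Theta_v(0,\cdot)$ does not vanish identically. The linear action of $SL_2(\R)$ on $w$ lifts to an action of its universal cover on the $xy$-plane. This action maps grim reapers to grim reapers. Let $Z$ be the set of group elements $A$ for which the tower of the family $A\G$ at $Av$, with the same $m_v$, is degenerate. For $A$ near the identity, $A\G$ is the balanced configuration with pins $a(A)$, which are analytic in $A$. So $Z$ is there the zero set of $\Theta_v(0,a(A))$. The same reasoning applies near any $A_0$, starting from $A_0\G$. Thus $Z$ is locally the zero set of an analytic function.

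Now let $A$ contract the direction of one line through $w(v)$ and stretch the perpendicular direction without bound. Up to an isometry, the directions at $Av$ converge as in Lemma~\ref{lem:rect}. So $Z$ is not the whole group. The group is connected, so $Z$ has empty interior, and the claim follows.

Let $\Theta=\prod_v\Theta_v$. By analyticity, $\pd_a^{\mathbf j}\Theta(0,0)\ne0$ for some multi-index $\mathbf j$. Hence $|\pd_a^{\mathbf j}\Theta|\ge c$ for small $(\tau,a)$. The finite difference of $\Theta(\tau,\cdot)$ of order $\mathbf j$ at $\hat a$, with step $\tau^2/(|\mathbf j|+1)$, then has size at least $c\tau^{2|\mathbf j|}$. So $|\Theta|\ge c\tau^{2|\mathbf j|}$ at one of the points involved. Take that point as $a$, and put $k_0=2|\mathbf j|$.
\end{proof}

\section{Fixed Point Argument}\label{sec:fpt}

Let $\tau>0$. Let $h,h'$ be the two ends of an edge $e$, and put $\bar\ell=\ell_e/\tau$. Since $\gamma_{h'}(\sigma)=\gamma_h(\ell_e-\sigma)$, the two wings are graphs over the same cylinder. In the coordinates of $h$, their graphing functions are $U_h$ and $\widetilde U(s,z)=\pm U_{h'}(\bar\ell-s,z)$, with the sign fixed by the normals. Put
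\[
\eta(s)=1-\psi(s-2\bar\ell/3),\quad\tilde\eta(s)=\eta(\bar\ell-s),\quad\eta_0(s)=1-\psi\big(s-\tfrac12(\bar\ell-1)\big).
\]
Over $2\le s\le\bar\ell-2$, replace the two wings by the graph of $U=\eta U_h+\tilde\eta\widetilde U$. Do this for every edge, and keep the wings along the rays. The surfaces $p_v+\tau Y_v$ are then joined into a complete properly immersed surface that satisfies (ii).

\begin{prop}\label{prop:glue}
Let $\tau$ be small, and let $a$ be given by Proposition~\ref{prop:inv}. There is $\xi\in\X$ with $\|\xi-\xi(\tau,a)\|\le e^{-c/\tau}$ for which the joined surface $M(\tau,a)$ is an STS.

Let $d\in\D$ be small, let $\G'$ be the family with coordinates $r+d$, and let $a_0=(d,d)$ be its pins. Suppose that $(a-a_0)/\tau$ converges as $\tau\to0$. Then the surfaces $M(\tau,a)$ satisfy \textup{(iii)} and \textup{(iv)} for $\G'$. For each $y_0$, they are embedded in $\{y\le y_0\}$ when $\tau$ is small.
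\end{prop}

\begin{proof}
On an edge, consider
\[
\mathcal R=Q_h(U)-\eta Q_h(U_h)-\tilde\eta Q_h(\widetilde U).
\]
It is supported in $[\bar\ell/3-1,2\bar\ell/3+1]$. In local H\"older norms it is $O(|\widetilde U|)$ for $s\le\bar\ell/3$. It is $O(|U_h||\widetilde U|)$ for $\bar\ell/3\le s\le2\bar\ell/3$, because $Q_h(0)=0$. Hence $\eta_0\mathcal R$ has norm $O(e^{-\bar\ell/6})$ in $C^{0,\alpha}_*$. Let $S_\tau(a,\xi)\in\Y$ equal $\eta_0\mathcal R$ on each wing along an edge, and $0$ elsewhere. It is holomorphic and $O(e^{-c/\tau})$ on a fixed ball, and so is its derivative on a smaller ball.

Suppose that $F_\tau+S_\tau=0$. Since $\eta_0(s)+\eta_0(\bar\ell-s)=1$, we have $Q_h(U_h)=-\eta_0\mathcal R$ and $Q_h(\widetilde U)=-(1-\eta_0)\mathcal R$. Also $\eta\eta_0=\eta_0$ and $\tilde\eta(1-\eta_0)=1-\eta_0$. So $Q_h(U)=0$, and the joined surface is an STS.

To solve the equation, put $\bar\xi=\xi(\tau,a)$ and $T=D_\xi F_\tau(a,\bar\xi)$, and consider
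\[
\xi_1\longmapsto-T^{-1}\big(F_\tau(a,\bar\xi+\xi_1)-T\xi_1+S_\tau(a,\bar\xi+\xi_1)\big).
\]
We have $\|T^{-1}\|\le C\tau^{-k_0}$, and the second derivative of $F_\tau$ is bounded. So this map is a contraction of the ball of radius $e^{-c/(2\tau)}$ for small $\tau$. Its fixed point gives $\xi$. The surface is smooth by elliptic regularity.

For the second part, \eqref{eq:exp} shows that $(\xi-\xi(0,a_0))/\tau$ converges. In particular $(p_v-v')/\tau$ converges, where $v'$ is the corresponding vertex of $\G'$. This gives (iv), with smooth convergence by elliptic regularity. Each $\gamma_h$ lies on a translate of a member of $\G'$ by a vector of size $O(\tau)$. By Schauder estimates, all derivatives of the graphing functions over $\kappa_h$ decay exponentially with the rescaled distance from the ends of the arc. Scaling back gives (iii).

The towers are embedded, so (iv) gives embeddedness within any fixed multiple of $\tau$ from the vertices. In the rest of $\{y\le y_0\}$, distinct arcs are at distance at least $c\varrho$, while the graphs have height $O(\tau)$.
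\end{proof}

Let $\bb^\tau=(b_n^\pm)$ list the abscissas of the centers of the rays $\gamma_h$ of this solution. They are analytic functions of $(\tau,a,\rho,p)$. So \eqref{eq:exp} gives a continuous map $\bb'$ such that
\begin{equation}\label{eq:bexp}
\bb^\tau=\bb(a_0)+\tau\bb'(a_0)+\tau D\bb(a_0)a_1+O(\tau^2)
\quad\text{if }|a-a_0-\tau a_1|\le\tau^2 .
\end{equation}
This is uniform for small $a_0$ and bounded $a_1$.

\section{Embeddedness}\label{sec:emb}

\subsection{A flux identity}

In this subsection $\G$ need not be connected. Let $\Omega$ be a compact piece of an STS, or of its quotient by a translation in $z$, with outward conormal $\eta$. Then
\begin{equation}\label{eq:flux}
\int_{\pd\Omega}e^{ix}(\eta_y+i\eta_x)=-\int_\Omega e^{ix}\nu_z^2 .
\end{equation}
To see this, apply the divergence theorem to $Z=e^{ix}(\vec e_y+i\vec e_x)$, using
\[
\operatorname{div}_\Omega Z=e^{ix}(\nu_x^2-1-i\nu_x\nu_y),\qquad
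H\nu\cdot Z=e^{ix}(\nu_y^2+i\nu_x\nu_y).
\]

\begin{lemma}\label{lem:flux}
Let $M_\tau$ be properly immersed STS of period $2\pi\tau\to0$ that satisfy \textup{(iii$'$)}. There are numbers $b_e=b_n+o(1)$, one for each arc $e\subset\Gamma_n$, with the following properties. We write $b_n^\pm$ for the numbers of the right and left ends of $\Gamma_n$.

\textup{(a)} Fix a small $\delta>0$. Let $\Omega_v$ be the part of the quotient of $M_\tau$ near $v$, cut off along the arcs at distance $\delta$. Then
\[
\sum_{h\in v}(\sgn h)\,e^{ib_{e(h)}}=iI_v+O(\tau^4),\qquad I_v=\frac1{2\pi\tau}\int_{\Omega_v}e^{ix}\nu_z^2 .
\]

\textup{(b)} At $z=0$ and $y=8\log(1/\tau)$, the ends over $\Gamma_n$ have abscissas $b_n^\pm\pm\pi/2+O(\tau^3)$. If $M_\tau$ is embedded and $n\prec n'$, then
\begin{equation}\label{eq:order}
b_{n'}^+-b_{n'}^-\le b_n^+-b_n^-+O(\tau^3).
\end{equation}

\textup{(c)} If \textup{(iii)} and \textup{(iv)} hold, then for all $d\in\D$,
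\[
\sum_nd_n(b_n^+-b_n^-)=\tau D\E_r(d)+o(\tau).
\]
\end{lemma}

\begin{proof}
A function $\phi$ of period $2\pi\tau$ in $z$ satisfies $\sup|\pd_z\phi|\le(2\pi\tau)^j\sup|\pd_z^{j+1}\phi|$. So on $\{\varrho\ge\delta\}$ the graphing functions satisfy $|u_z|+|\nabla u_z|=O(\tau^4)$, and $\nu_z=O(\tau^4)$.

Consider the section $z=0$ of the graph over an arc $e$, oriented like the arc from left to right. Let $\sigma$ be its arc length from a fixed point, let $\theta$ be its tangent angle, and put $b(\sigma)=x-\theta$. Then $b\to b_n$ uniformly. We set $b_e=b(0)$. The flux in \eqref{eq:flux} through a cross-section of the graph, toward increasing $\sigma$, equals $2\pi\tau(ie^{ib(\sigma)}+O(\tau^4))$. Applying \eqref{eq:flux} between two cross-sections gives
\[
b(\sigma)=b_e+O\big(\tau^4(1+|\sigma|)\big).
\]
Applying it to $\Omega_v$ gives (a).

On a right end, put $g=b_e+\pi/2-x$. Since $x'=\cos(x-b)$, we have $g'=-\sin(g+b-b_e)$. Beyond a fixed point of the end, $|g|\le1$ by (iii$'$). Hence $|g|\le Ce^{-\sigma/2}+C\tau^4(1+\sigma)$. Left ends are treated in the same way, and the first part of (b) follows. Above a fixed height, the sections of the ends are graphs over the $y$-axis. At that height, both ends of $\Gamma_{n'}$ lie between those of $\Gamma_n$. If $M_\tau$ is embedded, this order persists at all greater heights, which gives \eqref{eq:order}.

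Assume (iii) and (iv). Then $b_e-b_n=O(\tau)$. Periodicity gives $|\nu_z|\le C\tau^2\varrho^{-2}$ on the graphs, so the region $\varrho\ge R'\tau$ contributes $O(\tau/R'^3)$ to $I_v$. Together with (iv), this shows that $I_v=\tau E_ve^{ix_v}+o(\tau)$. Let $j_{n,v}$ be the jump of $b_e$ at $v$ along $\Gamma_n$, from left to right. Linearizing (a) gives
\[
\sum_{\Gamma_n\ni v}j_{n,v}e^{ib_n}=\tau E_ve^{ix_v}+o(\tau).
\]
Pair this with $W_v(d)$, sum over $v$, and use \eqref{eq:DE} to obtain (c).
\end{proof}

For the surfaces of Proposition~\ref{prop:glue}, part (b) shows that these $b_n^\pm$ agree with those in \eqref{eq:bexp} up to $O(\tau^3)$.

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that the surfaces exist, and let $d\in\D$ be spreading. By \eqref{eq:order}, $\sum d_n(b_n^+-b_n^-)\le O(\tau^3)$. Lemma~\ref{lem:flux}(c) then gives $D\E_r(d)\le0$.

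Conversely, assume \eqref{eq:star}. As explained in Section~\ref{sec:conf}, we may take $\G$ connected. Let $d^*$ and $\omega(\eps)$ be as in Lemma~\ref{lem:convex}. Let $\G_\eps$ be the family with coordinates $r+\eps d^*$. Its pins are $\eps a^*$ with $a^*=(d^*,d^*)$, and $b_n^\pm(\eps a^*)=b_n$. Define
\[
\mathcal A_\eps=\Big\{\beta:\ \sum_nd_n(\beta_n^+-\beta_n^-)=\ip{\omega(\eps)}{d}\text{ for all }d\in\D\Big\}.
\]
This is a translate of $\mathcal A$.

First fix a small $\eps$, and apply Propositions~\ref{prop:inv} and \ref{prop:glue} with $\hat a=a_0=\eps a^*$. Lemma~\ref{lem:flux}(c) for $\G_\eps$ and \eqref{eq:bexp} show that $\bb'(\eps a^*)\in\mathcal A_\eps$. The vector
\[
\beta_n^\pm(\eps)=C_0b_n\pm\tfrac12\omega_n(\eps)
\]
also lies in $\mathcal A_\eps$. We fix $C_0$ so large that $\beta_l^-(\eps)-\beta_n^+(\eps)\ge1$ whenever $b_l=b_n+\pi$. By Lemma~\ref{lem:net} for $\G_\eps$, the image of $D\bb(\eps a^*)$ is $\mathcal A$ for every small $\eps$. So there is a continuous map $a_1(\eps)$ with
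\[
\bb'(\eps a^*)+D\bb(\eps a^*)a_1(\eps)=\beta(\eps).
\]

Now put $\eps=K\tau$, where $K$ is a large constant. Choose $a$ by Proposition~\ref{prop:inv} with $\hat a=\eps a^*+\tau a_1(\eps)$, and let $M_\tau=M(\tau,a)$. Since $a/\tau$ converges, Proposition~\ref{prop:glue} gives (ii)--(iv) for the original family $\G$. By \eqref{eq:bexp} with $a_0=\eps a^*$,
\[
b_n^\pm=b_n+\tau\beta_n^\pm(K\tau)+O(\tau^2),
\]
where the constant does not depend on $K$ once $K\tau$ is small. For $n\prec n'$, Lemma~\ref{lem:convex} shows that $b_n^+-b_{n'}^+$ and $b_{n'}^--b_n^-$ are both at least $(cK/2-C)\tau^2$. Fix $K$ so that this is positive. For $b_l=b_n+\pi$ we also have $b_l^--\pi/2>b_n^++\pi/2$.

It remains to check embeddedness above a large fixed height $y_0$. There the curves $\gamma_h$ of the rays are
\[
x=b_n^\pm\pm\Big(\frac\pi2-\arcsin e^{c_n^\pm-y}\Big),\qquad c_n^\pm=c_n+O(\tau).
\]
Two rays with different asymptotes in $\G$ stay a fixed distance apart. Two rays with the same asymptote in $\G$ are at distance at least $ce^{-y}$, by the inequalities just proved. The surface is a graph over these rays of height $O(\tau e^{-c(y-y_0+1)/\tau})$. So the graphs are disjoint for small $\tau$, and $M_\tau$ is embedded.

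If no member of $\G$ is a vertical translate of another, the only spreading vector is $0$, and \eqref{eq:star} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:no}]
Number the curves in the order listed, and suppose that such a sequence exists. For $n=1,2$, the only vertex of $\Gamma_n$ is $v=\Gamma_n\cap\Gamma_3$, and $\tan x_v=\sqrt2\,e^{-c_n}-1$. So $x_v>\pi/4$ for $n=1$ and $x_v<\pi/4$ for $n=2$.

Let $J_v=(2\pi\tau)^{-1}\int_{\Omega_v}\nu_z^2$. The convergence to a Scherk surface gives $J_v\ge c\tau$, and $I_v=J_v(e^{ix_v}+O(\delta))$. Let $j_n,j_3$ be the jumps of $b_e$ at $v$ along the two curves, and let $\bar b_n,\bar b_3$ be the means of the values on the two sides. Lemma~\ref{lem:flux}(a) reads
\[
2\sin(j_n/2)\,e^{i\bar b_n}+2\sin(j_3/2)\,e^{i\bar b_3}=I_v+O(\tau^4).
\]
Pairing with $ie^{i\bar b_3}$ gives
\[
2\sin(j_n/2)=J_v\Big(\sqrt2\,\sin(\pi/4-x_v)+O(\delta)+o(1)\Big).
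\]
Here $j_n=b_n^+-b_n^-$. For $\delta$ small, we conclude that $j_1\le-c\tau$ and $j_2\ge c\tau$. Since $1\prec2$, this contradicts \eqref{eq:order}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Take the finitely many curves that meet the disk of radius $j$ about the origin. Each has the equation $\ip{w}{e^{-c_n+ib_n}}=1$. Replace $e^{-c_n+ib_n}$ by $e^{-c_n+ib_n}+\epsilon$, where $\epsilon\in\C$ is small and is not a real multiple of any $e^{ib_n}$. The curves through a vertex $v$ remain concurrent, at the nearby point where
\[
w=\frac{w(v)}{1+\ip{w(v)}{\epsilon}} .
\]
No two of the new curves are vertical translates of each other. Any additional vertices go to infinity as $\epsilon\to0$, and we give them the integer $1$. Theorem~\ref{thm:main} provides embedded surfaces $M^j_\tau$ for the new family.

By Proposition~\ref{prop:unc} with $\tau=0$, the towers at the displaced vertices can be chosen to converge to the $\Sigma_v$ as $\epsilon\to0$. So we can choose $\epsilon$, and then $\tau_j$, such that the following holds for $\tau<\tau_j$.
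\begin{itemize}
\item Over the disk of radius $j$, minus the $1/j$-neighborhood of $V$, the surface $M^j_\tau$ is $1/j$-close in $C^j$ to $\bigcup\Gamma_n$.
\item For each vertex $v$ in this disk, there is a point $p$ with $|p-v|<1/j$ such that $\tau^{-1}(M^j_\tau-p)$ is $1/j$-close in $C^j$ to $\Sigma_v$ on the ball of radius $j$.
\end{itemize}
We may assume that $\tau_j$ decreases to $0$. Put $M_\tau=M^j_\tau$ for $\tau_{j+1}\le\tau<\tau_j$.
\end{proof}

\end{document}
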